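\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bcal}{\mathcal{B}}

\begin{document}

\title{Truthful envy-free rent division with a phantom roommate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No envy-free rent division mechanism makes truthful reporting a dominant strategy. We show that Bayesian incentive compatibility is attainable. For any number of roommates with quasi-linear preferences drawn independently from any common prior, we construct a polynomial mechanism that is envy-free at every profile, collects exactly the rent, and has truthful reporting as an equilibrium. It needs a single sample from the prior. Previous mechanisms of this kind allocate only one object. We also determine the limits of the result. It fails without the sample, it fails for some non-identical priors, and it fails as soon as agents may have private soft budgets, however mild.
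\end{abstract}

\section{Introduction}

\subsection{Overview of the problem}

Roommates who share a lease have to decide who takes each room and how much each of them pays. The standard requirement is that nobody prefer another person's room at that room's rent. Such envy-free allocations exist under weak assumptions \cite{ADG}. They can be computed in polynomial time for quasi-linear preferences, which is the case deployed by the website Spliddit \cite{Gal}. The same is true for preferences with soft budgets, when there is a fixed set of penalties for exceeding the budget \cite{ABR,Velez}.

These algorithms guarantee no-envy for the \emph{reported} preferences. Whether the guarantee extends to the true preferences depends on incentives, and here the basic result is negative: no envy-free mechanism makes truthful reporting a dominant strategy \cite{GL,ADG,TT}.

The literature has responded in three ways. One can stop requiring that payments add up to the rent \cite{Leonard,DG,SY}. One can accept manipulation and minimize its gains \cite{AES}, or let them vanish in a large market \cite{AB}. Or one can assume that roommates know each other's preferences, in which case their misreports offset each other in equilibrium \cite{VelezInc}. The last argument is the one that Velez \cite{Velez} offers in support of his algorithms for soft budgets.

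None of these responses provides truthfulness for a small group that owes a fixed rent and whose preferences are private. The natural standard for such a group is Bayesian incentive compatibility: each agent should want to be truthful when she expects the others to be. This standard has been met when a \emph{single} object is allocated among symmetric agents. Cramton, Gibbons, and Klemperer \cite{CGK} obtained efficiency and interim individual rationality, Galavotti, Muto, and Oyama \cite{GMO} obtained ex post individual rationality, and Fujinaka \cite{Fujinaka} obtained no-envy.\footnote{Veszteg \cite{Veszteg} studies the Bayesian implementation of an intertemporal notion of fairness. Gkatzelis et al.\ \cite{GPTV} study Bayesian incentives in fair division without money.} In rent division this covers two roommates, or an apartment in which all rooms but one are identical. With three or more different rooms, private information is multidimensional. To our knowledge, it has remained open whether no-envy and Bayesian incentive compatibility are compatible in this case.

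\subsection{Our contribution}

We answer this question for symmetric priors, both for quasi-linear preferences and for soft budgets.

Our mechanism adds to the $n$ reports one more valuation, which we call the \emph{phantom roommate}. It then charges the unique rents at which any $n$ of these $n+1$ people could share the apartment without envy. If the phantom is a draw from the prior, truthful reporting is a Bayesian equilibrium (Theorem~\ref{Th:main}). No regularity is required of the prior, and values may be arbitrarily correlated across rooms. The following results complete the picture.
\begin{itemize}
\item The mechanism tolerates correlation across agents and does not need a common prior. It is enough that each agent regard the phantom and her roommates as exchangeable.
\item If there are more applicants than rooms and tenants are chosen by lottery, no prior is needed. Truthful reporting then maximizes expected utility whatever the others report (Corollary~\ref{Cor:lottery}).
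\item Among the soft budget domains of \cite{Velez}, only the quasi-linear one admits an envy-free and Bayesian incentive compatible mechanism for every prior (Theorem~\ref{Th:soft}).
\item Neither the sample nor the symmetry of the prior can be dropped (Theorem~\ref{Th:prior}). With asymmetric priors, either no-envy or truthfulness can be kept exact, while the other fails by an amount bounded in terms of the distance between the priors (Theorem~\ref{Th:asym}).
\item The construction extends to agents who receive several goods each (Theorem~\ref{Th:goods}).
\end{itemize}

\subsection{Significance for CS and Economics}

For computational fair division, the result means that the choice among envy-free allocations can be used to make the reports reliable. This requires no subsidy, no money burning, and no loss of efficiency. The cost is one sample and $n+1$ assignment problems. It also reveals a tradeoff: asking for soft budgets lets agents express more, but it can rule out exact truthfulness.

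For mechanism design, the result strengthens the expected externality theorem \cite{Arrow,AGV} in symmetric assignment problems. That theorem reconciles efficiency, budget balance, and Bayesian incentives, but its payments can be plainly unfair. In its symmetric version, two agents who submit the same report pay the same rent even if one receives a much better room. We show that no-envy at every profile can be added to these three properties.

\section{Model}

There are $n\geq2$ agents $N:=\{1,\dots,n\}$, a set $A$ of $n$ rooms, and a total rent $m\in\R$. We use the preferences of \cite{Velez}. Agent $i$'s utility from paying $r_a\in\R$ for room $a$ is
\[u_i(r_a,a)=v^i_a-r_a-\rho_i\max\{0,r_a-b_i\}.\]
Here $v^i\in\R^A$ is her \emph{valuation}, $b_i\geq0$ her \emph{soft budget}, and $\rho_i$ her \emph{index}. The index belongs to a fixed finite set $P\subseteq\R_+$ that contains $0$. We denote this domain by $\Bcal(P)$. The quasi-linear domain is $\Bcal(\{0\})$, and we identify its members with their valuations. Agents maximize expected utility.

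An \emph{allocation} is a pair $(r,\sigma)$, where $\sigma:N\to A$ is a bijection and $r\in\R^A$ satisfies $\sum_ar_a=m$. Thus budget balance is part of the definition. The allocation is \emph{envy-free} if $u_i(r_{\sigma(i)},\sigma(i))\geq u_i(r_a,a)$ for all $i\in N$ and $a\in A$. We use one known fact: for every profile in $\Bcal(P)$ and every total rent, an envy-free allocation exists \cite{ADG}, and for fixed $P$ one can be computed in polynomial time \cite{ABR,Velez}.

A \emph{mechanism} is a measurable map from profiles of reports to lotteries over allocations. It is \emph{envy-free} if, at every profile, every allocation that it may select is envy-free for that profile.

A \emph{prior} is a probability distribution on preferences. Priors and beliefs are always assumed to give valuations a finite mean. Suppose that preferences are drawn independently from priors $\pi_1,\dots,\pi_n$. A mechanism is \emph{Bayesian incentive compatible} (BIC) for these priors if, for each agent and each preference she may have, a truthful report maximizes her expected utility when the others are truthful. We say that it is BIC for $\pi$ when $\pi_1=\dots=\pi_n=\pi$.

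Given a list $v=(v^1,\dots,v^n)$ of valuations, let
\[W(v):=\max_{\sigma}\sum_{i\in N}v^i_{\sigma(i)},\]
and call a maximizing bijection \emph{efficient}. The function $W$ does not depend on the order of the list. We write $v^{-i}$ for the list without $v^i$, and $(x,v^{-i})$ for the list in which $x$ replaces $v^i$.

\section{Results}

\subsection{The main result}

A belief about several valuations is \emph{exchangeable} if it is invariant under permutations of these valuations.

\begin{theorem}\label{Th:main}
Let preferences be quasi-linear. There is an algorithm that receives the reports $v$ and one additional valuation $v^0$, performs $O(n^4)$ arithmetic operations, and has the following properties.
\begin{enumerate}
\item For every $(v^0,v)$, it returns an envy-free allocation for $v$.
\item For every prior $\pi$, it is BIC for $\pi$ when $v^0$ is an independent draw from $\pi$.
\item More generally, a truthful report is optimal for every agent $i$ whose belief about $(v^0,v^{-i})$ is exchangeable. This belief may depend on her valuation.
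\end{enumerate}
Moreover, for every prior $\pi$ there is a deterministic envy-free mechanism that is BIC for $\pi$.
\end{theorem}

The second theorem shows that this possibility ends exactly at quasi-linearity.

\begin{theorem}\label{Th:soft}
Fix $n\geq2$, $m$, and $P$. Every prior on $\Bcal(P)$ admits an envy-free BIC mechanism if and only if $P=\{0\}$. Indeed, let $\rho>0$ and $0<\delta<1$. There is a prior under which an agent has index $\rho$ with probability $\delta$ and is quasi-linear otherwise, and for which no envy-free mechanism is BIC.
\end{theorem}

The proof of Theorem~\ref{Th:main} is short, and it builds on two earlier ideas. The first is that of rents that remain envy-free whoever leaves, which is due to Meunier and Su \cite{MS}. The second is that Groves payments \cite{Groves} can be envy-free when they need not add up to a given amount \cite{Leonard,DG,SY}. Returning the surplus of such payments in equal shares preserves no-envy, but it ordinarily destroys truthfulness, because each agent can influence the surplus. Our observation is that the rents of Meunier and Su are Groves payments with an equal rebate, and that no agent can influence the \emph{expected} rebate if the phantom is statistically like her roommates.

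We first describe these rents, then define the mechanism and prove Theorem~\ref{Th:main}. The remaining subsections examine its assumptions. Proofs that do not appear in the text are in the Appendix.

\subsection{The economy with a phantom roommate}

Let $N_0:=N\cup\{0\}$. Agent $0$ is the phantom. She has a preference, but she receives no room and takes part in no payment.

\begin{definition}\rm
A vector $r\in\R^A$ with $\sum_ar_a=m$ is a vector of \emph{phantom rents} for $(u_l)_{l\in N_0}$ if the following holds. For each $j\in N_0$, there is a bijection from $N_0\setminus\{j\}$ to $A$ that gives each of these agents one of her best rooms at $r$.
\end{definition}

The next lemma is the counterpart in our domain of the ``Survivor'' theorem in \cite{MS}, where agents are assumed to be always content with a free room. We use the same counting argument.

\begin{lemma}\label{Lm:exist}
Phantom rents exist for every profile in $\Bcal(P)^{N_0}$. For fixed $P$, they can be computed in polynomial time.
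\end{lemma}

\begin{proof}
Form an economy with $n$ copies of each agent in $N_0$, with $n+1$ copies of each room, and with total rent $(n+1)m$. It has as many agents as rooms. Take an envy-free allocation for it. Since utility is strictly decreasing in rent, all copies of a room $a$ have the same rent $r_a$. Hence $\sum_ar_a=m$.

Let $T\subseteq N_0$ with $|T|\leq n$, and let $D$ be the set of rooms that are best at $r$ for some member of $T$. The $n|T|$ copies of these agents occupy copies of rooms in $D$. Thus
\[|D|\geq\frac{n|T|}{n+1}>|T|-1,\]
and so $|D|\geq|T|$. By Hall's theorem, any $n$ agents in $N_0$ can be matched to best rooms.
\end{proof}

With quasi-linear preferences, phantom rents have a closed form. Define
\begin{align}
S(v^0,v)&:=\sum_{j\in N}W(v^0,v^{-j})-(n-1)W(v),\label{Eq:S}\\
y_i(v^0,v)&:=W(v)-W(v^0,v^{-i})+\frac{S(v^0,v)-m}{n}.\label{Eq:y}
\end{align}

\begin{lemma}\label{Lm:formula}
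Let $r$ be phantom rents for the valuations $(v^0,v)$. Then $(r,\sigma)$ is envy-free for $v$ if and only if $\sigma$ is efficient for $v$. For each such $\sigma$ and each $i\in N$,
\[r_{\sigma(i)}=v^i_{\sigma(i)}-y_i(v^0,v).\]
In particular, phantom rents are unique.
\end{lemma}

\begin{proof}
For $l\in N_0$, let $t_l:=\max_a(v^l_a-r_a)$, and let $t:=\sum_{l\in N_0}t_l$. For $j\in N_0$, let $W_j$ be the value of $W$ at the valuations of $N_0\setminus\{j\}$. Every bijection $\mu:N_0\setminus\{j\}\to A$ satisfies
\[\sum_{l\neq j}v^l_{\mu(l)}=m+\sum_{l\neq j}\bigl(v^l_{\mu(l)}-r_{\mu(l)}\bigr)\leq m+t-t_j,\]
with equality if and only if each agent receives a best room. Some bijection attains equality, because $r$ is a vector of phantom rents. Hence
\[W_j=m+t-t_j\qquad\text{for each }j\in N_0.\]
The case $j=0$ also proves the first statement.

Adding these $n+1$ equations gives $\sum_{j\in N_0}W_j=m+n(m+t)$. Therefore
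\[t_i=m+t-W_i=\frac1n\Bigl(\sum_{j\in N_0}W_j-m\Bigr)-W_i.\]
Since $W_0=W(v)$ and $W_j=W(v^0,v^{-j})$ for $j\in N$, the right side is $y_i(v^0,v)$. Finally, $t_i=v^i_{\sigma(i)}-r_{\sigma(i)}$ when $\sigma$ is efficient.
\end{proof}

\subsection{The mechanism}

\begin{algorithm}[h]
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{reports $v=(v^i)_{i\in N}$, a phantom valuation $v^0$, and the rent $m$}
\Output{an envy-free allocation for $v$}
Compute $W(v)$ and an efficient $\sigma$ for $v$, breaking ties by a rule that depends only on $v$\;
Compute $W(v^0,v^{-j})$ for each $j\in N$\;
For each $i\in N$, set $r_{\sigma(i)}:=v^i_{\sigma(i)}-y_i(v^0,v)$\;
Return $(r,\sigma)$\;
\caption{The phantom roommate mechanism}\label{Alg}
\end{algorithm}

Algorithm~\ref{Alg} charges the phantom rents. Substituting~(\ref{Eq:y}), agent $i$ pays
\begin{equation}\label{Eq:pay}
r_{\sigma(i)}=\Bigl[W(v^0,v^{-i})-\sum_{j\in N\setminus\{i\}}v^j_{\sigma(j)}\Bigr]-\frac{S(v^0,v)-m}{n}.
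\end{equation}
The bracket is a Groves payment. It is what the others would obtain if the phantom took $i$'s place, counting the phantom's value, minus what they actually obtain. The brackets add up to $S(v^0,v)$, and the excess over $m$ is returned in equal shares.

As an example, suppose that all rooms but one are identical, and that agent $l$ is willing to pay a premium $\theta_l$ for the special room. The premium charged is then the second highest of $\theta_0,\theta_1,\dots,\theta_n$. Let $\theta_{(1)}\geq\theta_{(2)}$ be the two highest values in $N$, and let $\theta_0$ have distribution function $G$. The expected premium is
\[\theta_{(2)}+\int_{\theta_{(2)}}^{\theta_{(1)}}(1-G(s))\,ds.\]
This is the single object setting of \cite{Fujinaka}.

The following identity is the reason why the rebate is harmless.

\begin{lemma}[Neutral rebate lemma]\label{Lm:neutral}
Fix $i\in N$, a report $w$ for agent $i$, and a list $z=(z^1,\dots,z^n)$ of valuations. Choose one entry of $z$ uniformly at random to be the phantom, and let the remaining entries be the reports of $N\setminus\{i\}$, in any order. Then the expected value of $S$ is $W(z)$. In particular, it does not depend on $w$.
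\end{lemma}

\begin{proof}
Suppose that the phantom is $z^k$. The term $j=i$ in~(\ref{Eq:S}) is $W(z)$. The term for the agent who reports $z^l$ is $W(w,z^{-l})$. Thus
\[S=W(z)+\sum_{l\neq k}W(w,z^{-l})-(n-1)W(w,z^{-k}).\]
Add these expressions over $k=1,\dots,n$. Each $W(w,z^{-l})$ appears $n-1$ times with coefficient $1$ and once with coefficient $-(n-1)$. The total is $nW(z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:main}}

\begin{proof}
Algorithm~\ref{Alg} solves $n+1$ assignment problems, each in $O(n^3)$ operations. By Lemmas~\ref{Lm:exist} and~\ref{Lm:formula}, it returns the phantom rents together with a bijection that is envy-free for them. This proves statement 1.

Suppose that agent $i$ has valuation $v^i$ and reports $w$, and that the others report $v^{-i}$. Let $\sigma$ be the bijection selected. By~(\ref{Eq:pay}), her utility is
\begin{equation}\label{Eq:util}
\Bigl[v^i_{\sigma(i)}+\sum_{j\in N\setminus\{i\}}v^j_{\sigma(j)}\Bigr]-W(v^0,v^{-i})+\frac{S\bigl(v^0,(w,v^{-i})\bigr)-m}{n}.
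\end{equation}
The bracket is at most $W(v)$, with equality if $w=v^i$. The second term does not depend on $w$. If her belief about $(v^0,v^{-i})$ is exchangeable, it is unchanged when these $n$ valuations are permuted uniformly at random. Lemma~\ref{Lm:neutral} then gives
\begin{equation}\label{Eq:ES}
\E\,S\bigl(v^0,(w,v^{-i})\bigr)=\E\,W(v^0,v^{-i}),
\end{equation}
which does not depend on $w$ either. Hence $w=v^i$ maximizes her expected utility. This proves statement 3, and statement 2 is a special case.

For the last claim, keep $\sigma$, which does not depend on $v^0$, and replace $r$ by its expectation over $v^0\sim\pi$. For fixed $\sigma$, budget balance and no-envy are linear constraints on $r$, so they are preserved. Expected utilities do not change.
\end{proof}

The incentives are strict when $\pi$ has full support on $\R^A$. To see this, suppose that $w-v^i$ is not a constant vector. Choose rooms $a,b$ with $v^i_a-v^i_b>w_a-w_b$. Choose $s\in\R^A$ with $s_a-s_b$ strictly between these numbers and with all other coordinates very large. If all other reports are close to $s$, efficiency for $v$ requires that $i$ receive $a$, whereas report $w$ gives her $b$. So the bracket in~(\ref{Eq:util}) is below $W(v)$ with positive probability.

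Lemma~\ref{Lm:neutral} holds for every fixed list $z$. The designer can therefore create the required symmetry herself whenever there is a spare applicant.

\begin{corollary}\label{Cor:lottery}
Suppose that at least $n+1$ applicants with quasi-linear preferences report valuations for $n$ rooms. Draw $n$ tenants and one further applicant uniformly at random, and run Algorithm~\ref{Alg} with the latter as the phantom. The tenants pay exactly $m$, their allocation is envy-free, and nobody else pays or receives money. For every profile of reports of the others, a truthful report maximizes each applicant's expected utility.
\end{corollary}

\begin{proof}
An applicant's report does not affect the draw, nor her outcome if she is not a tenant. Condition on her being a tenant and on the set formed by her $n-1$ roommates and the phantom. Each member of this set is equally likely to be the phantom. Apply~(\ref{Eq:util}) and Lemma~\ref{Lm:neutral}.
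\end{proof}

The same proof applies to a residence with several identical apartments and randomly formed groups. Each apartment can use a random tenant of another apartment as its phantom, and then everybody is housed.\footnote{Faltings \cite{Faltings} also balances the budget by excluding a random agent, but he pays the surplus to that agent. Here the excluded agent supplies only her report.}

\subsection{Soft budgets}\label{Sec:soft}

The impossibility results in this subsection and the next use one family of preferences. They invoke incentive constraints only for true preferences and reports in the support of the prior.

Fix a room $a^*$, and call the other rooms \emph{ordinary}. Let $\alpha:=|m|$ and $\beta:=1/(n-1)$. For $p\in\R$, let $r(p)$ be the rent vector that charges $\alpha+p$ for $a^*$ and $\beta(m-\alpha-p)$ for each ordinary room.

For $\theta\in[0,1]$ and $\lambda\geq1$, \emph{type} $(\theta,\lambda)$ has budget $\alpha$ and index $\lambda-1$. She values $a^*$ at $\alpha+(\lambda+\beta)\theta$ and each ordinary room at $\beta(m-\alpha)$. When $p\in[0,1]$, the rent of $a^*$ is at least her budget and the other rents are at most her budget. Her utility at $r(p)$ is then
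\begin{equation}\label{Eq:family}
(\lambda+\beta)\theta-\lambda p\quad\text{in }a^*,\qquad\qquad\beta p\quad\text{in an ordinary room}.
\end{equation}
She is indifferent at $p=\theta$. By monotonicity, she strictly prefers $a^*$ for every $p<\theta$, and an ordinary room for every $p>\theta$.

Consider an envy-free allocation for a profile of such types. The ordinary rooms must have equal rents, so the rent vector is $r(p)$ for some $p$. Room $a^*$ goes to an agent with the highest $\theta$, and $p$ lies between the two highest values of $\theta$. In particular $p\in[0,1]$.

Let $M_i:=\max_{j\neq i}\theta_j$. Then $p\geq M_i$ if $i$ receives $a^*$, and $p\leq M_i$ otherwise. By~(\ref{Eq:family}), agent $i$'s utility is
\begin{equation}\label{Eq:short}
\beta M_i+(\lambda_i+\beta)(\theta_i-M_i)^+-\ell_i,\qquad\text{where }\ \ell_i:=\lambda_i(p-M_i)^++\beta(M_i-p)^+.
\end{equation}
We call $\ell_i\geq0$ her \emph{shortfall}. It is her loss relative to the envy-free allocation that she likes best. Given a mechanism and independent priors on these types, let $L_i(\theta,\lambda)$ be her expected shortfall when she has type $(\theta,\lambda)$ and everybody is truthful.

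\begin{lemma}\label{Lm:short}
Suppose that the mechanism is envy-free and BIC, and that the support of $\pi_i$ contains $[0,1]\times\{\lambda\}$. Then $L_i(\theta,\lambda)$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Let $U(\theta)$ be the expected utility of type $(\theta,\lambda)$, and let $x(\theta)$ be her probability of receiving $a^*$. By BIC and~(\ref{Eq:family}),
\[U(\theta)\geq U(\tau)+(\lambda+\beta)(\theta-\tau)x(\tau)\qquad\text{for all }\theta,\tau\in[0,1].\]
Hence $U$ is Lipschitz and $U'=(\lambda+\beta)x$ almost everywhere. By no-envy, $x(\theta)=\Pr(M_i<\theta)$ except at the countably many atoms of $M_i$. The function
\[\theta\mapsto\beta\,\E M_i+(\lambda+\beta)\,\E(\theta-M_i)^+\]
is therefore Lipschitz with the same derivative as $U$ almost everywhere. The difference between the two is constant, and by~(\ref{Eq:short}) it equals $L_i(\theta,\lambda)$.
\end{proof}

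\begin{proof}[Proof of Theorem~\ref{Th:soft}]
The case $P=\{0\}$ is Theorem~\ref{Th:main}. Let $\rho>0$. Draw $\theta$ uniformly from $[0,1]$. Independently, let $\lambda=1+\rho$ with probability $\delta$, and $\lambda=1$ otherwise. Suppose that an envy-free mechanism is BIC for this prior. Fix $i\in N$, and let $c_\lambda$ be the constant value of $L_i(\cdot,\lambda)$.

If $i$ reports $\theta=0$, she almost surely receives an ordinary room, where her utility is $\beta p$. Types $(0,1)$ and $(0,1+\rho)$ can imitate each other, so they face the same expected $p$. Their expected shortfall is $\beta\,\E(M_i-p)$. Hence
\[c_{1+\rho}=c_1.\]

If $i$ reports $\theta=1$, she almost surely receives $a^*$. Types $(1,1)$ and $(1,1+\rho)$ both want to minimize the expected $p$, so they too face the same expected $p$. Their expected shortfall is $\lambda\,\E(p-M_i)$. Hence
\[c_{1+\rho}=(1+\rho)c_1.\]

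It follows that $c_1=c_{1+\rho}=0$. Since $i$ was arbitrary, all shortfalls vanish almost surely, which means that $p=M_i$ for every $i$. But $M_i$ is the second highest $\theta$ for the agent in $a^*$, and it is the highest $\theta$ for everybody else. These two values differ almost surely, a contradiction.
\end{proof}

On the rents $r(p)$ with $p\in[0,1]$, type $(\theta,1)$ has the same utility as an agent with her valuation, index $\rho$, and budget $\alpha+1$. So the proof also applies when all agents have the same known index and only their budgets differ.

Although exact truthfulness is lost, the mechanism extends to soft budgets, and its incentives deteriorate continuously. The bound below is informative when indices are small relative to $1/n$.

\begin{proposition}\label{Prop:approx}
Suppose that true preferences, reports, and the phantom belong to $\Bcal(P)$ and have values in $[0,H]$. Let $\rho:=\max P$. Consider a mechanism that charges phantom rents and selects a bijection that is envy-free for them. An agent with an exchangeable belief about the phantom and the other reports gains at most $8n\rho H$ in expectation by misreporting.
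\end{proposition}

By Lemma~\ref{Lm:exist}, such a mechanism can be run with one call to the algorithms of \cite{ABR,Velez} and one matching computation.

\subsection{The role of the prior}

We return to quasi-linear preferences. Theorem~\ref{Th:main} uses one sample and a symmetric prior. Both are needed.

\begin{theorem}\label{Th:prior}
Fix $n\geq2$ and $m$.
\begin{enumerate}
\item No single envy-free mechanism is BIC for every prior.
\item There are priors $\pi_1,\dots,\pi_n$, all with the same support, for which no envy-free mechanism is BIC.
\end{enumerate}
\end{theorem}

Thus the sample complexity of the problem is exactly one. Statement 1 applies in particular to the maxmin and minmax selections of \cite{Gal,Velez}, which make no use of the prior.

Small asymmetries have small consequences. Define
\[d(\pi,\pi'):=\sup_{s\in\R^A}\Bigl|\E_{x\sim\pi}\max_a(x_a-s_a)-\E_{x\sim\pi'}\max_a(x_a-s_a)\Bigr|.\]
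This is at most the Wasserstein distance between $\pi$ and $\pi'$ for the supremum norm. The \emph{envy} of $i$ for $j$ is the utility that $i$ would gain by taking $j$'s room at its rent.

\begin{theorem}\label{Th:asym}
Let valuations be drawn independently from arbitrary priors $\pi_1,\dots,\pi_n$.
\begin{enumerate}
\item There is a deterministic BIC mechanism that always selects an efficient bijection, and in which the envy of $i$ for $j$ is at most $d(\pi_i,\pi_j)$ at every profile. In particular, agents with the same prior never envy each other.
\item Algorithm~\ref{Alg}, with a phantom drawn independently from any prior $\pi$, is envy-free, and agent $i$ gains at most $\frac2n\sum_{j\neq i}d(\pi_j,\pi)$ in expectation by misreporting.
\end{enumerate}
\end{theorem}

\subsection{Several goods per agent}

Suppose now that $A$ contains $cn$ goods and that each agent must receive exactly $c$ of them. Utility is quasi-linear, and a bundle $X$ is worth $v^i(X):=\sum_{a\in X}v^i_a$ to agent $i$. Payments add up to $m$, and no-envy compares bundles together with their payments. Let $W(v)$ be the largest total value of such a division. It can be computed as a transportation problem.

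\begin{theorem}\label{Th:goods}
Select a division $(X_i)_{i\in N}$ that attains $W(v)$ and does not depend on $v^0$, and charge agent $i$ the amount $v^i(X_i)-y_i(v^0,v)$. This polynomial algorithm satisfies statements 1--3 of Theorem~\ref{Th:main}.
\end{theorem}

By adding worthless goods, one also covers the case in which each agent may receive at most $c$ goods. The no-envy part of the proof adapts the flow argument that Cohen et al.\ \cite{CFFKO} use for Clarke payments with equal capacities.

Symmetry alone does not suffice for these results. The Appendix gives an example with two symmetric agents and decreasing marginal values in which no efficient envy-free mechanism is BIC.

\section{Discussion}

\textbf{Obtaining the phantom.} The phantom can be another applicant for the apartment, a tenant of an identical apartment, or a draw from an estimated prior. A poor estimate never causes envy with respect to the reports, and it never causes a deficit. Its effect on incentives is bounded by Theorem~\ref{Th:asym}. If $n\geq3$ and the prior is common knowledge among the roommates, the designer can also ask them for it and use the answer of a majority. When the others answer truthfully, no single agent can change this answer.

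\textbf{Other equilibria.} We have shown that truthful reporting is an equilibrium, with strict incentives under full support. We do not claim that it is the only equilibrium. Under complete information, all limit equilibrium outcomes of an envy-free mechanism on $\Bcal(P)$ are envy-free for the true preferences \cite{VelezInc}. It is open whether some mechanism has the analogous property under incomplete information.

\textbf{Public budgets.} The proof of Theorem~\ref{Th:soft} relies on financial constraints being private. It leaves open the case in which all roommates have the same known budget and index. No-envy is then a linear condition on the disutilities of the rents, but budget balance is not, and Lemma~\ref{Lm:neutral} no longer suffices.

\begin{thebibliography}{99}
\small
\bibitem{ADG} A. Alkan, G. Demange, and D. Gale. Fair allocation of indivisible goods and criteria of justice. \emph{Econometrica} 59(4), 1991.
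\bibitem{AES} T. Andersson, L. Ehlers, and L.-G. Svensson. Budget balance, fairness, and minimal manipulability. \emph{Theoretical Economics} 9(3), 2014.
\bibitem{Arrow} K. J. Arrow. The property rights doctrine and demand revelation under incomplete information. In \emph{Economics and Human Welfare}. Academic Press, 1979.
\bibitem{ABR} E. R. Arunachaleswaran, S. Barman, and N. Rathi. Fully polynomial-time approximation schemes for fair rent division. In \emph{SODA}, 2019. arXiv:1807.04163.
\bibitem{AB} E. M. Azevedo and E. Budish. Strategy-proofness in the large. \emph{Review of Economic Studies} 86(1), 2019.
\bibitem{CFFKO} E. Cohen, M. Feldman, A. Fiat, H. Kaplan, and S. Olonetsky. Truth and envy in capacitated allocation games. arXiv:1003.5326, 2010.
\bibitem{CGK} P. Cramton, R. Gibbons, and P. Klemperer. Dissolving a partnership efficiently. \emph{Econometrica} 55(3), 1987.
\bibitem{AGV} C. d'Aspremont and L.-A. G\'erard-Varet. Incentives and incomplete information. \emph{Journal of Public Economics} 11(1), 1979.
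\bibitem{DG} G. Demange and D. Gale. The strategy structure of two-sided matching markets. \emph{Econometrica} 53(4), 1985.
\bibitem{Faltings} B. Faltings. A budget-balanced, incentive-compatible scheme for social choice. In \emph{Agent-Mediated Electronic Commerce VI}, 2004.
\bibitem{Fujinaka} Y. Fujinaka. A Bayesian incentive compatible mechanism for fair division. GCOE Discussion Paper 14, Osaka University, 2008.
\bibitem{Gal} Y. Gal, M. Mash, A. D. Procaccia, and Y. Zick. Which is the fairest (rent division) of them all? \emph{Journal of the ACM} 64(6), 2017.
\bibitem{GMO} S. Galavotti, N. Muto, and D. Oyama. On efficient partnership dissolution under ex post individual rationality. \emph{Economic Theory} 48, 2011.
\bibitem{GPTV} V. Gkatzelis, A. Psomas, X. Tan, and P. Verma. Getting more by knowing less: Bayesian incentive compatible mechanisms for fair division. arXiv:2306.02040, 2023.
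\bibitem{GL} J. Green and J.-J. Laffont. \emph{Incentives in Public Decision-Making}. North-Holland, 1979.
\bibitem{Groves} T. Groves. Incentives in teams. \emph{Econometrica} 41(4), 1973.
\bibitem{Leonard} H. B. Leonard. Elicitation of honest preferences for the assignment of individuals to positions. \emph{Journal of Political Economy} 91(3), 1983.
\bibitem{MS} F. Meunier and F. E. Su. Multilabeled versions of Sperner's and Fan's lemmas and applications. \emph{SIAM Journal on Applied Algebra and Geometry} 3(3), 2019.
\bibitem{SY} N. Sun and Z. Yang. A general strategy proof fair allocation mechanism. \emph{Economics Letters} 81(1), 2003.
\bibitem{TT} K. Tadenuma and W. Thomson. Games of fair division. \emph{Games and Economic Behavior} 9(2), 1995.
\bibitem{VelezInc} R. A. Velez. Expressive mechanisms for equitable rent division on a budget. arXiv:1902.02935, 2019.
\bibitem{Velez} R. A. Velez. A polynomial algorithm for maxmin and minmax envy-free rent division on a soft budget. arXiv:2002.02966, 2020.
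\bibitem{Veszteg} R. F. Veszteg. Fairness under uncertainty with indivisibilities. Working paper, Universitat Aut\`onoma de Barcelona, 2004.
\end{thebibliography}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{Prop:approx}]
At an envy-free allocation, two rents differ by at most $H$, for otherwise the tenant of the more expensive room would envy the other. Hence $|r_a-m/n|\leq H$ for each room $a$. Let $\eta:=\rho H$. After adding a constant to each utility function, we can write
\[u_l(r_a,a)=v^l_a-r_a+e_l(r_a),\qquad\text{with }|e_l(t)|\leq\eta\text{ whenever }|t-m/n|\leq H.\]

Fix the phantom and the reports, let $w$ be the valuation in agent $i$'s report, and let $(r,\sigma)$ be the outcome. For each $l\in N_0$, let $\tilde v^l_a$ be the reported value of room $a$ plus the reported $e_l(r_a)$. Then $r$ is the vector of phantom rents for the quasi-linear profile $(\tilde v^0,\tilde v)$, and $(r,\sigma)$ is envy-free for $\tilde v$. By Lemma~\ref{Lm:formula}, $\sigma$ is efficient for $\tilde v$, and~(\ref{Eq:pay}) holds for this profile.

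Let $x_a:=v^i_a+e_i(r_a)$, computed from agent $i$'s true preference. Her true utility is $x_{\sigma(i)}-r_{\sigma(i)}$. By~(\ref{Eq:pay}), it is at most
\[W(x,\tilde v^{-i})-W(\tilde v^0,\tilde v^{-i})+\frac{S(\tilde v^0,\tilde v)-m}{n},\]
with equality if she is truthful. Removing the corrections $e_l$ changes each value of $W$ by at most $n\eta$. Hence it changes $S/n$ by at most $(2n-1)\eta$. The displayed expression is therefore within $4n\eta$ of
\[T(w):=W(v^i,v^{-i})-W(v^0,v^{-i})+\frac{S\bigl(v^0,(w,v^{-i})\bigr)-m}{n}.\]
By~(\ref{Eq:ES}), $\E\,T(w)$ is a constant $\bar T$ that does not depend on $w$. Every report yields at most $\bar T+4n\eta$ in expectation, and the truthful report yields at least $\bar T-4n\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:prior}]
We use the types of Sec.~\ref{Sec:soft} with $\lambda=1$, and we omit $\lambda$ from the notation. These types are quasi-linear, and their shortfalls are at most $1$.

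Fix an envy-free mechanism, and consider profiles in $\{0,1\}^N$. If no agent has $\theta=1$, or if at least two do, all shortfalls are zero. Suppose that only agent $i$ has $\theta=1$, and let $p_i$ be the expected value of $p$ at this profile. Then her expected shortfall is $p_i$, and that of each other agent is $\beta(1-p_i)$.

\emph{Statement 1.} Let $q,\varepsilon\in(0,1)$. With probability $\varepsilon$, draw $\theta$ uniformly from $[0,1]$. Otherwise, let $\theta$ be $1$ with probability $q$ and $0$ with probability $1-q$. Suppose that the mechanism is BIC for all these priors. By Lemma~\ref{Lm:short}, $L_i(1)=L_i(0)$ for each of them. Letting $\varepsilon\to0$, we obtain
\[(1-q)^{n-1}p_i=q(1-q)^{n-2}\beta\sum_{j\neq i}(1-p_j).\]
Adding over $i$ gives $(1-q)\sum_ip_i=q\bigl(n-\sum_ip_i\bigr)$, that is, $\sum_ip_i=nq$. This cannot hold for two different values of $q$.

\emph{Statement 2.} With probability $1/n^2$, an agent's $\theta$ is uniform on $[0,1]$. Otherwise, it is $1$ for agent $1$ and $0$ for every other agent. The probability that at least one of $n-1$ given agents is drawn from the uniform part is
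\[\eta:=1-(1-1/n^2)^{n-1}\leq\frac{n-1}{n^2}<\frac1{n+1}.\]
If the mechanism is BIC for these priors, Lemma~\ref{Lm:short} gives
\begin{align*}
(1-\eta)\,p_1&\leq L_1(1)=L_1(0)\leq\eta,\\
(1-\eta)\,\beta(1-p_1)&\leq L_2(0)=L_2(1)\leq\eta.
\end{align*}
Multiplying the second line by $n-1$ and adding the first gives $1-\eta\leq n\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:asym}]
For a list $z$ of $n-1$ valuations, let $h_\pi(z):=\E_{x\sim\pi}W(x,z)$. We have $W(x,z)=\max_a(x_a-s_a)$, where $-s_a$ is the largest total value that $z$ obtains from the rooms other than $a$. Hence
\begin{equation}\label{Eq:h}
|h_\pi(z)-h_{\pi'}(z)|\leq d(\pi,\pi').
\end{equation}
We write $v^{-ij}$ for the list without $v^i$ and $v^j$.

\emph{Statement 1.} Select an efficient $\sigma$, and charge agent $i$ the amount $v^i_{\sigma(i)}-\bar y_i$, where
\[\bar y_i:=W(v)-h_{\pi_i}(v^{-i})+\frac{\bar S(v)-m}{n},\qquad\bar S(v):=\sum_{j\in N}h_{\pi_j}(v^{-j})-(n-1)W(v).\]
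Since $\sum_i\bar y_i=W(v)-m$, the payments add up to $m$.

By independence, $\E\,h_{\pi_j}(w,v^{-ij})=\E\,W(w,v^{-i})$ for each $j\neq i$ and each report $w$ of agent $i$. Thus $\E\,\bar S(w,v^{-i})=\E\,h_{\pi_i}(v^{-i})$, which does not depend on $w$. BIC follows as in the proof of Theorem~\ref{Th:main}.

The envy of $i$ for $j$ is
\[v^i_{\sigma(j)}-v^j_{\sigma(j)}+\bar y_j-\bar y_i=v^i_{\sigma(j)}-v^j_{\sigma(j)}+h_{\pi_i}(v^{-i})-h_{\pi_j}(v^{-j}).\]
Phantom rents are envy-free with $\sigma$. By Lemma~\ref{Lm:formula}, every $v^0$ therefore satisfies
\[v^i_{\sigma(j)}-v^j_{\sigma(j)}+W(v^0,v^{-i})\leq W(v^0,v^{-j}).\]
Take the expectation over $v^0\sim\pi_i$. The envy is then at most $h_{\pi_i}(v^{-j})-h_{\pi_j}(v^{-j})$, and~(\ref{Eq:h}) applies.

\emph{Statement 2.} No-envy holds for every phantom. By~(\ref{Eq:S}) and independence,
\[\E\,S\bigl(v^0,(w,v^{-i})\bigr)-\E\,W(v^0,v^{-i})=\sum_{j\neq i}\E\bigl[h_\pi(w,v^{-ij})-h_{\pi_j}(w,v^{-ij})\bigr].\]
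By~(\ref{Eq:h}), this is at most $\sum_{j\neq i}d(\pi_j,\pi)$ in absolute value, for every $w$. The bound follows from~(\ref{Eq:util}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:goods}]
By~(\ref{Eq:S}) and~(\ref{Eq:y}), $\sum_iy_i=W(v)-m$, so the payments add up to $m$. Equation~(\ref{Eq:util}) holds with bundles in place of rooms, and Lemma~\ref{Lm:neutral} uses only the symmetry of $W$. Statements 2 and 3 follow as before.

Let $i,j\in N$ be distinct. Since $y_i-y_j=W(v^0,v^{-j})-W(v^0,v^{-i})$, agent $i$ does not envy $j$ if and only if
\begin{equation}\label{Eq:exch}
W(v^0,v^{-i})+v^i(X_j)-v^j(X_j)\leq W(v^0,v^{-j}).
\end{equation}
Let $Y$ be an optimal division among $N_0\setminus\{i\}$. Let $X'$ be obtained from $X$ by handing the bundle $X_j$ to agent $i$, who then holds $2c$ goods.

Form a directed multigraph on $N_0$ with one arc for each good, from its owner in $Y$ to its owner in $X'$. Out-degree minus in-degree equals $c$ at $j$, $c$ at $0$, $-2c$ at $i$, and zero elsewhere. So the arcs decompose into $c$ paths from $j$ to $i$, $c$ paths from $0$ to $i$, and cycles. Let $K$ be the set of goods on the paths from $j$ to $i$.

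Let $Z$ give each good in $K$ to its owner in $X'$, and each other good to its owner in $Y$. Let $Z'$ make the opposite choice for every good. Compared with $Y$, the division $Z$ gives $c$ fewer goods to $j$, $c$ more to $i$, and the same number to everybody else. So it gives $c$ goods to each member of $N_0\setminus\{j\}$. Compared with $X'$, the division $Z'$ gives $c$ more goods to $j$, $c$ fewer to $i$, and the same number to everybody else. So it gives $c$ goods to each member of $N$.

By additivity, $Y$ and $X'$ together have the same total value as $Z$ and $Z'$. Hence
\[W(v^0,v^{-i})+\bigl[W(v)+v^i(X_j)-v^j(X_j)\bigr]\leq W(v^0,v^{-j})+W(v),\]
which is~(\ref{Eq:exch}).
\end{proof}

\noindent\textbf{An example with decreasing marginal values.} Two agents divide two identical goods, with no limit on the number each may receive, and $m=0$. A type is a pair $t=(t_1,t_2)$ of marginal values with $3\geq t_1\geq t_2\geq0$. Types $(1,1)$ and $(2,2)$ each have prior probability $1/2$. Let $f(t)$ be the expected maximal total value when one agent has type $t$. Then $\E f=7/2$ and $f(3,0)=9/2$.

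Suppose that an efficient envy-free mechanism is BIC on this whole set of types. Let $U_i(t)$ be agent $i$'s expected utility. Her probabilities of receiving at least one and at least two goods form a subgradient at $t$ of both $U_i$ and $f$. Integrating along segments gives $U_i=f-c_i$ for a constant $c_i$.

Type $(3,0)$ always receives exactly one good. By no-envy the two agents then pay the same amount, which is zero. So $U_i(3,0)=3$ and $c_i=3/2$. Expected utilities therefore add up to $2(7/2-3/2)=4$. But the expected total value is $7/2$ and payments add up to zero, a contradiction.

\end{document}
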